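\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{question}[defi]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\RG}{R\Gamma}

\begin{document}

\title{Acyclic maps of knot exteriors\\ from clean Lagrangian intersections in $T^*\mathbb{R}^3$}
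\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Suppose that a compactly supported Hamiltonian diffeomorphism of $T^*\R^3$ moves the conormal bundle of a knot $K_0$ to a Lagrangian submanifold meeting the zero section cleanly along a knot $K$. We construct a map from the exterior of $K_0$ to the exterior of $K$ which is a homeomorphism on the boundary and an isomorphism on homology with arbitrary local coefficients. Consequently the two knots have the same Alexander polynomial, and they are isotopic if the group of $K_0$ has no non-trivial perfect normal subgroup. This covers all fibered, alternating and positive knots. Such rigidity was previously known for the unknot, the $(2,q)$-torus knots and the figure-eight knot. A version for links gives rigidity for every knot $K_0$, provided that the Lagrangian submanifold misses the conormal bundle of a braid axis.
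\end{abstract}

\section{Introduction}

\textbf{Background and motivation.}
The conormal bundle $L_{K_0}\subset T^*\R^3$ of a knot $K_0$ meets the zero section $\R^3$ cleanly along $K_0$. Okamoto \cite{O1} asked whether the knot type of this intersection is a Hamiltonian invariant.

\begin{question}\label{question}
Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $T^*\R^3$ such that $\varphi(L_{K_0})$ meets $\R^3$ cleanly along a knot $K$. Must $K$ be isotopic to $K_0$?
\end{question}

The main theorem of \cite{O1} states that the augmentation variety of $K_0$ contains that of $K$ after a monomial substitution. Asano and Okamoto \cite{AO} strengthened it by constructing a surjection $\pi_1(\R^3\setminus K_0)\to\pi_1(\R^3\setminus K)$ which preserves the meridian and the longitude. Together with \cite{O2}, this answers the question when $K_0$ is a $(2,q)$-torus knot or the figure-eight knot.

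These results say that $K$ is at most as complicated as $K_0$. They leave room for much to be lost, since every knot group has such a surjection onto the group of the unknot. In this paper we show that the kernel of the surjection must be acyclic.

\medskip\noindent
\textbf{Notation.}
We put $Q=S^3=\R^3\cup\{\infty\}$. For a link $J\subset\R^3$, we write $L_J$ for its conormal bundle and $E(J)$ for its exterior in $Q$. The meridian of an oriented component has linking number $1$ with that component, and the longitude has linking number $0$ with it. Homology has coefficients in $\Z$ unless otherwise indicated. A local system is a locally constant sheaf of abelian groups, with no finiteness condition on the stalks.

\medskip\noindent
\textbf{Main results.}
Let $K_0=K_{0,1}\cup\dots\cup K_{0,n}$ be an oriented link in $\R^3$. We consider a properly embedded Lagrangian submanifold $L=L_1\sqcup\dots\sqcup L_n$ of $T^*\R^3$ satisfying the following condition.
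\begin{itemize}
\item[$(*)$] Each $L_i$ is diffeomorphic to $S^1\times\R^2$, agrees with $L_{K_{0,i}}$ outside a compact set, and meets $\R^3$ cleanly along a single knot $K_i$.
\end{itemize}
We put $K=K_1\cup\dots\cup K_n$, $G_0=\pi_1(E(K_0))$ and $G=\pi_1(E(K))$. Question \ref{question} concerns the case $n=1$, $L=\varphi(L_{K_0})$. Condition $(*)$ is also satisfied by a Lagrangian concordance from the unit conormal bundle of a knot $K$ to that of $K_0$, after its negative end is filled in by $L_K$.

\begin{thm}[Theorem \ref{thm-main}]\label{intro-main}
Assume $(*)$. For a suitable orientation of $K$, there is a surjection $f\colon G_0\to G$ with perfect kernel which takes the meridian--longitude pair of each $K_{0,i}$ to a conjugate of that of $K_i$. If $K$ is non-split, in particular if it is a knot, then $f$ is induced by a map
\[\Phi\colon E(K_0)\to E(K)\]
which is an orientation-preserving homeomorphism on the boundary and induces an isomorphism $H_*(E(K_0);\Phi^*V)\to H_*(E(K);V)$ for every local system $V$ on $E(K)$.
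\end{thm}

Here is the idea. Surgery on $L\cup Q$ along $K$ gives an exact Lagrangian submanifold $M$, whose intersection with the zero section is $E(K)$. A local system $V$ on $E(K)$ extends to $M$ and is quantized by a sheaf on $Q\times\R$. The restriction of this sheaf to $Q\times\{t\}$ for large $t$ turns out to be a local system on $E(K_0)$, and this defines $f$. As $t$ increases, the cohomology of the restriction jumps only once, and the jump is $H^*(E(K);V)$. This controls the kernel of $f$.

The first consequence holds for all knots.

\begin{cor}[Corollary \ref{cor-alex}]
Assume $(*)$ with $n=1$. Then $K_0$ and $K$ have isomorphic Alexander modules. In particular $\Delta_K=\Delta_{K_0}$, and $K$ is knotted if $\Delta_{K_0}\neq1$.
\end{cor}

The second one answers Question \ref{question} for several of the standard classes of knots.

\begin{thm}[Theorem \ref{thm-rigid} and Corollary \ref{cor-classes}]\label{intro-rigid}
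Assume $(*)$. If $K_0$ is non-split and $G_0$ has no non-trivial perfect normal subgroup, then $K$ is isotopic to $K_0$. This applies whenever $K_0$ is a fibered, alternating or positive knot, or a connected sum of such knots.
\end{thm}

The third one places no restriction on the knot type. Recall that every knot is a closed braid about some axis.

\begin{thm}[Corollary \ref{cor-axis}]\label{intro-axis}
Assume $(*)$ with $n=1$. If $L\cap L_A=\emptyset$ for some braid axis $A\subset\R^3$ of $K_0$, then $K$ is isotopic to $K_0$.
\end{thm}

\begin{rem}
We do not settle Question \ref{question} for all knots. If $\Delta_{K_0}=1$, then the abelianization $G_0\to\Z$ has all the properties listed in Theorem \ref{intro-main}, with $K$ the unknot. So that theorem alone cannot decide the remaining cases.
\end{rem}

\noindent
\textbf{Relation to preceding results.}
Question \ref{question} is a variant of a question of I.~Smith on Lagrangian $3$-spheres, which was studied for intersections along the unknot in \cite{GP,SW,AL}. The closest work to ours is \cite{AO}. For knots and $L=\varphi(L_{K_0})$, the existence of a surjection preserving the meridian and the longitude is due to that paper. What is new in Theorem \ref{intro-main} is the statement on the kernel and on homology, together with the extension to links. The knots treated in \cite[Theorems 1.3--1.5]{O1} and in the rigidity theorem of \cite{AO} are all fibered, so Theorem \ref{intro-rigid} contains those results. The corollary on Alexander modules contains \cite[Theorem 1.1]{O2}, which excludes the unknot as $K$ when $K_0$ has a non-trivial $(2,q)$-torus knot or the figure-eight knot as a summand.

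Several ingredients are borrowed. The Lagrangian knot complement appears in \cite{AENV}, and the $3$-manifold underlying $M$ is used in \cite{AO}. The passage from sheaves to group homomorphisms through the units of a group ring goes back to Shende \cite{Sh}; see also \cite{ENS,AO}. The quantization is Guillermou's \cite{Gui}, which was extended to non-compact Lagrangian submanifolds in \cite{JT,Li}. The computation of the jump is a sheaf version of Po\'zniak's theorem \cite{P}, in the spirit of \cite{Ike}. Our proof does not use the results of \cite{AO,O2}.

\medskip\noindent
\textbf{Organization of paper.}
Section \ref{sec-geom} constructs the Lagrangian submanifolds to be quantized. Section \ref{sec-sheaf} associates sheaves to them and computes their cohomology. Section \ref{sec-knot} proves Theorem \ref{intro-main} and derives its consequences. Appendix \ref{sec-app} reduces the quantization statement that we need to the known one for compact Legendrian submanifolds.

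\section{Lagrangian submanifolds associated with a clean intersection}\label{sec-geom}

In this section we fix $L$ satisfying $(*)$ and modify it in two ways. Both modifications are graphs of exact $1$-forms near the zero section and near infinity.

\subsection{Preliminaries}

We give $Q$ the round metric and regard $L$ as a submanifold of $T^*Q$. By \cite[Lemma 2.3]{O1}, after applying a compactly supported Hamiltonian diffeomorphism of $T^*\R^3$ which fixes $\R^3$ pointwise, we may assume that $L=L_K$ in $\{|p|<\epsilon\}$ for some $\epsilon>0$. Choose $s_0>\epsilon$ so that $L_i=L_{K_{0,i}}$ in $\{|p|\geq s_0\}$ for all $i$. We call $L_i\cap\{|p|\geq s_0\}$ the end of $L_i$.

\begin{lem}\label{lem-exact}
The first homology of the end of $L_i$ surjects onto $H_1(L_i)$. Hence $L_i$ is exact and its Maslov class vanishes.
\end{lem}
\begin{proof}
The compact orientable manifold $\bar L_i=L_i\cap\{|p|\leq s_0\}$ is a deformation retract of $L_i\simeq S^1$. Thus $H_1(\bar L_i,\partial\bar L_i)\cong H^2(\bar L_i)=0$. The Liouville form and the Maslov class vanish on a conormal bundle, so the second assertion follows.
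\end{proof}

Let $r_J\colon Q\to\R$ be the distance from a link $J$. Choose $\delta>0$ so that the closed $\delta$-neighborhoods of $K$ and $K_0$ are tubular, and so that the projection of $L$ to $Q$ has distance more than $\delta$ from $\infty$. Fix a smooth function $h\colon(0,\infty)\to[0,\infty)$ with
\[h=0\text{ on }[\delta,\infty),\qquad h''>0\text{ on }(0,\delta),\qquad \lim_{r\to0}h(r)=\infty .\]
Then $-h'\colon(0,\delta)\to(0,\infty)$ is a decreasing diffeomorphism. Let $\beta$ be its inverse.

For a smooth function $\sigma\colon(0,\infty)\to(-\delta,\delta)$, let $\Theta_\sigma$ be the map of $T^*Q\setminus Q$ which moves $(q,p)$ along the geodesic flow through the signed distance $\sigma(|p|)$. It is the time-one map of a Hamiltonian depending only on $|p|$, and it preserves $|p|$. If $J$ is a sublink of $K$ or $K_0$, then $\Theta_{-\beta}$ takes a conormal vector of $J$ of length $s$ to the covector $-s\,dr_J$ at a point where $r_J=\beta(s)$. Therefore
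\begin{equation}\label{eq-graph}
\Theta_{-\beta}(L_J\setminus J)=\text{the graph of }d(h\circ r_J)\text{ over }\{0<r_J<\delta\}.
\end{equation}

\begin{defi}
Let $J$ be a sublink of $K_0$. Let $M\subset T^*Q$ be a connected, orientable, properly embedded Lagrangian submanifold with vanishing Maslov class, and let $t\colon M\to\R$ be a primitive of the Liouville form. We call $M$ \emph{$J$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] $M\cap\{|p|\geq s_0\}$ is the graph of $d(h\circ r_J)$ over $\{0<r_J\leq\beta(s_0)\}$.
\item[(A2)] There are a connected open set $U\subset Q$ and a smooth function $g\colon U\to[0,\infty)$ such that the graph of $dg$ lies in $M\cap\{|p|<s_0\}$, we have $t=g$ on this graph, and $Z:=M\cap Q$ is non-empty and equal to $g^{-1}(0)$.
\end{itemize}
\end{defi}

We call $M\cap\{|p|\leq s_0\}$ the \emph{core} of $M$, and the components of $M\cap\{|p|\geq s_0\}$ its \emph{ends}. On the end near a component $K_{0,i}$ of $J$ we have $t=h\circ r_J+a_i$ for a constant $a_i$. In particular $t$ is proper and bounded below.

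\subsection{Two admissible Lagrangian submanifolds}\label{subsec-two}

First choose $\sigma$ with $\sigma(s)=s$ for small $s$ and $\sigma=-\beta$ on $[s_0,\infty)$. Near the zero section, $\Theta_\sigma$ is the time-one flow of $|p|^2/2$, so it extends to a Hamiltonian diffeomorphism of $T^*Q$. Put
\[L_i^+=\Theta_\sigma(L_i).\]
Near the zero section, $L_i^+$ is the graph of $d(r_{K_i}^2/2)$. By Lemma \ref{lem-exact} and \eqref{eq-graph}, it is $K_{0,i}$-admissible with $Z=K_i$. It has no points over a neighborhood of $\infty$.

Next, take $E=\{r_K\geq\delta\}$ as a model of $E(K)$, and put
\[M_L=E\cup\Theta_{-\beta}(L\setminus K).\]
By \eqref{eq-graph}, $M_L\cap\{|p|<\epsilon\}$ is the graph of $d(h\circ r_K)$ over $U=\{r_K>\beta(\epsilon)\}$. So $M_L$ is a properly embedded Lagrangian submanifold. Let $\partial_iE$ be the boundary torus of $E$ around $K_i$, and let $C_i$ be the closure of $\Theta_{-\beta}(L_i\setminus K_i)$. Then $C_i$ is diffeomorphic to the complement in $L_i$ of an open tubular neighborhood of $K_i$, and it is attached to $E$ along $\partial_iE$.

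These tori are connected. By the Mayer--Vietoris sequence, a degree one cohomology class of $M_L$ vanishes as soon as it vanishes on $E$ and on every $C_i$. We apply this to the Liouville class, the Maslov class and $w_1$, using Lemma \ref{lem-exact}. It follows that $M_L$ is $K_0$-admissible, with $g=h\circ r_K$ and $Z=E$. Over a neighborhood of $\infty$ it coincides with the zero section.

\section{Sheaves associated with admissible Lagrangian submanifolds}\label{sec-sheaf}

In this section we attach a complex of sheaves on $Q$ to each local system on an admissible Lagrangian submanifold. We describe its local structure and compute its cohomology.

\subsection{Setup}

Let $D(Y)$ be the derived category of sheaves of abelian groups on a manifold $Y$. We use the microsupport $\MS$ of \cite{KS}; see \cite{RS} for unbounded complexes. We call a complex locally constant if its cohomology sheaves are. Let $\MS^\infty$ be the image in the cosphere bundle of the non-zero part of $\MS$. We embed $J^1Q=T^*Q\times\R$ in the cosphere bundle of $Q\times\R$ by sending $(q,p,t)$ to the ray through the covector $dt-p$ at $(q,t)$. With this convention, $\MS^\infty(\Z_{\{t\geq g\}})$ is the $1$-jet graph $j^1g$. We use two standard facts.
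\begin{itemize}
\item[(S1)] If $\phi(y)=0$ and $d\phi_y\notin\MS(\cF)$, then $(\RG_{\{\phi\geq0\}}\cF)_y=0$. Hence the functor $\cF\mapsto(\RG_{\{\phi\geq0\}}\cF)_y$ factors through the localized category $D(Y;d\phi_y)$.
\item[(S2)] If $\MS^\infty(\cF)\subset j^1g$ near a point $\xi\in j^1g$, then $\cF$ is isomorphic in $D(Q\times\R;\xi)$ to $P_{\{t\geq g\}}$ for a complex $P$ of abelian groups \cite[Proposition 6.6.1]{KS}.
\end{itemize}

A \emph{sheet} of a Legendrian submanifold $\Lambda\subset J^1Q$ is a smooth function $g$ on a connected open set $U\subset Q$ with $j^1g\subset\Lambda$. We identify $U$ with $j^1g$ and with the graph of $g$, and put
\[m_g(\cF)=(\RG_{\{t\geq g\}}\cF)|_{\{t=g\}}\in D(U).\]
Let $\tau_u$ denote the translation $t\mapsto t+u$. A Reeb chord of $\Lambda$ of length $u>0$ is a point of $\Lambda\cap\tau_u\Lambda$.

\subsection{Quantization}

We use Guillermou's doubling construction in the following form.

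\begin{thm}[\cite{Gui}]\label{thm-double}
Let $\Lambda\subset J^1Q$ be a compact connected oriented Legendrian submanifold with vanishing Maslov class and with no Reeb chord of length $\leq u$, where $u>0$. There is a functor $V\mapsto\cF_V$ from local systems on $\Lambda$ to $D(Q\times\R)$ with the following properties.
\begin{enumerate}
\item[(1)] $\cF_V$ has compact support, and $\MS^\infty(\cF_V)\subset\Lambda\cup\tau_u\Lambda$.
\item[(2)] For each sheet $g\colon U\to\R$ of $\Lambda$, there are an integer $d_g$ and a local system $\eta_g$ on $U$ with stalk $\Z$, both independent of $V$, and an isomorphism
\[m_g(\cF_V)\cong V|_U\otimes\eta_g[-d_g]\]
which is natural in $V$.
\item[(3)] The product of $(-1)^{d_g}$ with the orientation sign of the projection $j^1g\to U$ is the same for all sheets.
\end{enumerate}
\end{thm}

\begin{rem}
Let us indicate where to find this statement. Since $Q$ and $\Lambda$ are orientable $3$-manifolds, they are spin. So microlocal sheaves on $\Lambda$ are identified with complexes of local systems \cite[Part 10]{Gui}; see also \cite[Theorem 3.5]{Li}. The integers $d_g$ form a Maslov potential, which gives (3). The doubling of a microlocal sheaf is constructed in \cite[Parts 11 and 12]{Gui}, and as a functor in \cite[Section 4]{KL} and \cite[Section 3]{Li}. Some of these references take $u$ small and $\Lambda$ generic or subanalytic. These restrictions are removed by the quantization of contact isotopies \cite{GKS}, as in \cite[Section 12.3]{Gui}.
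\end{rem}

Now let $M$ be $J$-admissible, and let $\Lambda_M\subset J^1Q$ be its Legendrian lift by the primitive $t$. Let $t_*$ be the maximum of $t$ on the core. Fix $t_1>t_*+1$ and put $I=(-\infty,t_1+1)$.

\begin{prop}\label{prop-quant}
There is a functor $V\mapsto\cF_V$ from local systems on $M$ to $D(Q\times I)$ such that $\cF_V$ vanishes for $t\ll0$, $\MS^\infty(\cF_V)\subset\Lambda_M$, and properties (2) and (3) of Theorem \ref{thm-double} hold for the sheets of $\Lambda_M\cap\{t\in I\}$.
\end{prop}

The proof is given in Appendix \ref{sec-app}. We shift the functor so that $d_g=0$ for the sheet $g$ in (A2), and we write $\eta=\eta_g$ for this sheet. Each end gives a sheet $g_i=h\circ r_J+a_i$, defined on the region near $K_{0,i}$ where $|g_i-t_1|<1$. We write $d_i$ and $\eta_i$ for the corresponding data.

\subsection{Restriction to a high level}

Define $r_i$ by $h(r_i)+a_i=t_1$. Let $N_i$ be the closed $r_i$-neighborhood of $K_{0,i}\subset J$, and put
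\[T_i=\partial N_i,\qquad N=\bigcup_iN_i,\qquad T=\partial N,\qquad X=Q\setminus\Int N .\]
Thus $X$ is a model of $E(J)$, and the projection identifies the level set $\{t=t_1\}\subset M$ with $T$. With $j\colon\Int N\to Q$ the inclusion, we define
\[\cS_V=\cF_V|_{Q\times\{t_1\}},\qquad \cA_V=(Rj_*j^{-1}\cS_V)|_N,\qquad \cB_V=\cS_V|_X,\qquad \cW_V=(\RG_X\cS_V)|_T .\]
There is a natural morphism $\cS_V|_N\to\cA_V$, and there are natural distinguished triangles
\begin{gather}
\cW_V\to\cB_V|_T\to\cA_V|_T\xrightarrow{+1},\label{tri-local}\\
\RG_c(\Int N;\cA_V)\to\RG(Q;\cS_V)\to\RG(X;\cB_V)\xrightarrow{+1}.\label{tri-global}
\end{gather}
The first is the restriction to $T$ of $\RG_X\cS_V\to\cS_V\to Rj_*j^{-1}\cS_V$.

\begin{prop}\label{prop-slice}
The following hold, with isomorphisms natural in $V$.
\begin{enumerate}
\item[(a)] $\cA_V$ is locally constant on $N$, and $\cB_V$ is locally constant on $X$.
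\item[(b)] $\cW_V|_{T_i}\cong (V\otimes\eta_i)|_{T_i}[-d_i]$.
\item[(c)] $H^*(Q;\cS_V)\cong H^*(Z;V\otimes\eta)$.
\item[(d)] If $M$ has no points over a neighborhood of $\infty$, then $\cB_V=0$. If $M$ coincides with the zero section over a neighborhood of $\infty$, then $\cB_V$ is a local system in degree $0$, and $(\cB_V)_\infty\cong V_\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
We omit the subscript $V$.

(a), (b). In the region $|t-t_1|<1$, the Legendrian $\Lambda_M$ consists of the sheets $g_i$. Hence $\cS$ is locally constant off $T$. Near $T_i\times\{t_1\}$, put $x=t-g_i$. Since $dg_i\neq0$, we can use $x$, $t$ and coordinates on $T_i$ as local coordinates. The microsupport of $\cF$ consists of non-negative multiples of $dx$. So $\cF$ is locally pulled back by the function $x$ \cite[Proposition 5.4.5]{KS}, and $\RG_{\{x\geq0\}}$ commutes with restriction to $\{t=t_1\}$. On this level $\{x\geq0\}=X$. Therefore $\cW|_{T_i}\cong m_{g_i}(\cF)|_{T_i}$, which proves (b).

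The same description and (S1) give $(\RG_N\cS)|_T=0$. So $\cB$ is the derived direct image of its restriction to $\Int X$. The derived direct image of a locally constant complex from the interior of a manifold with boundary is locally constant. This proves (a) for both $\cA$ and $\cB$.

(c). Let $\mathcal P\in D(I)$ be the derived direct image of $\cF$ under the proper projection $Q\times I\to I$. The points of $\Lambda_M$ with $p=0$ are the points of $Z$, and $t=0$ there. By \cite[Proposition 5.4.4]{KS}, the non-zero covectors in $\MS(\mathcal P)$ are positive multiples of $dt$ at $t=0$. Since $\mathcal P$ vanishes for $t\ll0$, it is supported in $\{t\geq0\}$, and it is constant there. By proper base change,
\[\RG(Q;\cS)\cong\mathcal P_{t_1}\cong\mathcal P_0\cong(\RG_{\{t\geq0\}}\mathcal P)_0\cong\RG(Q;\mathcal M),\qquad\text{where }\mathcal M=(\RG_{\{t\geq0\}}\cF)|_{Q\times\{0\}}.\]
By (S1), $\mathcal M$ is supported on $Z$. Since $g\geq0$ and $g|_Z=0$, the inclusion $\{t\geq g\}\subset\{t\geq0\}$ gives a morphism
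\begin{equation}\label{eq-jump}
m_g(\cF)|_Z\to\mathcal M|_Z .
\end{equation}
We check that it is an isomorphism on the stalk at each $q\in Z$. The functions $t-g$ and $t$ both vanish at $(q,0)$ and have differential $dt$ there. By (S1) and (S2), we may replace $\cF$ by $P_{\{t\geq g\}}$. In that case both stalks are $P$, and the morphism is the identity. So \eqref{eq-jump} is an isomorphism, and $\mathcal M|_Z\cong(V\otimes\eta)|_Z$.

(d). Let $O$ be a small ball around $\infty$. In the first case, $\cF|_{O\times I}$ is locally constant and vanishes for $t\ll0$, so it is zero. In the second case, its microsupport at infinity lies in $j^1 0$. So it is supported in $\{t\geq0\}$ and constant there, and
\[\cB_\infty\cong\cF_{(\infty,0)}\cong\mathcal M_\infty\cong V_\infty\otimes\eta_\infty\cong V_\infty .\]
Since $X$ is connected, (d) follows from (a).
\end{proof}

\section{Clean intersections along knots and links}\label{sec-knot}

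In this section we apply Proposition \ref{prop-slice} first to $L_i^+$ and then to $M_L$. Let $\mu_{0,i},\lambda_{0,i}\in\pi_1(T_i)=H_1(T_i)$ be the meridian and the longitude of $K_{0,i}$. Through \eqref{eq-graph}, we also regard them as homology classes of the end of $L_i$.

\subsection{The position of $K_i$ in $L_i$}

\begin{lem}\label{lem-winding}
In $H_1(L_i)\cong\Z$, the class $\mu_{0,i}$ is zero, and both $\lambda_{0,i}$ and $[K_i]$ are generators.
\end{lem}
\begin{proof}
Take $M=L_i^+$, and let $V$ be the local system given by $\F_2[H_1(L_i)]=\F_2[s^{\pm1}]$. Tensoring with $\eta$ or $\eta_i$ does not change $V$. We have $\cB_V=0$ by Proposition \ref{prop-slice}(d). So \eqref{tri-local} shows that $\cA_V$ is a shift of a local system on the solid torus $N_i$ which extends $V|_{T_i}$. Hence $\mu_{0,i}$ acts trivially on $V$, which means that it is zero in $H_1(L_i)$. By Lemma \ref{lem-exact}, $\lambda_{0,i}$ is then a generator, and it acts by $s^{\pm1}$.

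By \eqref{tri-global} and Poincar\'e duality, $H^*(Q;\cS_V)$ is, up to regrading, the homology of $N_i$ with coefficients in this local system. Its total dimension over $\F_2$ is $1$. By Proposition \ref{prop-slice}(c), it is also $H^*(K_i;V)$. If $K_i$ represents $a\in\Z$, the latter consists of the kernel and the cokernel of $s^a-1$. Its dimension is $|a|$ for $a\neq0$ and is infinite for $a=0$. Thus $|a|=1$.
\end{proof}

We orient $K_i$ so that $[K_i]=\lambda_{0,i}$ in $H_1(L_i)$. Let $\mu_i,\lambda_i\in H_1(\partial_iE)$ be its meridian and longitude. From now on we take $M=M_L$, so that $X$ is a model of $E(K_0)$.

\begin{lem}\label{lem-retract}
There is a retraction $\varpi\colon M_L\to E$ with $\varpi(C_i)=\partial_iE$. It satisfies
\[\varpi_*(\mu_{0,i})=\pm\mu_i,\qquad\varpi_*(\lambda_{0,i})=\lambda_i+b_i\mu_i\]
in $H_1(\partial_iE)$, for some $b_i\in\Z$.
\end{lem}
\begin{proof}
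By excision and Lemma \ref{lem-winding}, $H_*(C_i,\partial_iE)\cong H_*(L_i,K_i)=0$. Since $\partial_iE$ is a $K(\Z^2,1)$, it is a retract of $C_i$. These retractions define $\varpi$. By Lefschetz duality for the cobordism $C_i\cap\{t\leq t_1\}$, the inclusion $T_i\to C_i$ is also a homology isomorphism. So $\varpi_*\colon H_1(T_i)\to H_1(\partial_iE)$ is an isomorphism which commutes with the maps to $H_1(L_i)$. The map from $H_1(\partial_iE)$ sends $\mu_i$ to $0$ and $\lambda_i$ to $[K_i]$. The formulas now follow from Lemma \ref{lem-winding}.
\end{proof}

\subsection{A homomorphism between the link groups}

The group $G$ is left-orderable. For non-split links this is \cite[Theorem 1.1]{BRW}, and left-orderability is preserved by free products. Consequently $\Z[G]$ has no zero divisors, and its units are the elements $\pm\gamma$ with $\gamma\in G$; see \cite[Chapter 13]{Pas}.

We use $\infty$ as the base point of both $E$ and $X$. A left $\Z[G]$-module $V$ defines a local system on $E$. We pull it back to $M_L$ by $\varpi$ and denote the result by $V$ again. We will use the following form of the Yoneda lemma: an endomorphism of the abelian group underlying $V$ which is natural in $V$ is multiplication by a unique element of $\Z[G]$.

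By Proposition \ref{prop-slice}(d), $\cB_V$ is a local system on $X$ whose stalk at $\infty$ is $V$. Its monodromy is natural in $V$, so it is given by a homomorphism $\rho\colon G_0\to\Z[G]^\times=\{\pm1\}\times G$. We write
\[\rho(\gamma)=\chi_0(\gamma)f(\gamma),\qquad\chi_0\colon G_0\to\{\pm1\},\quad f\colon G_0\to G .\]
Choose a point $x_i\in T_i$, a path in $X$ from $x_i$ to $\infty$, and a path in $E$ from $\varpi(x_i)$ to $\infty$. These give homomorphisms from $\pi_1(T_i)$ to $G_0$ and to $G$. We omit the first from the notation, and denote the second by $\varpi_*$. By Proposition \ref{prop-slice}(b), the cohomology sheaf $\mathcal H^{d_i}(\cW_V|_{T_i})$ has stalk $V$. An element $\gamma\in\pi_1(T_i)$ acts on it by $w_i(\gamma)=\pm\varpi_*(\gamma)$, where the sign comes from $\eta_i$.

\begin{lem}\label{lem-factor}
We have $d_i=0$. The morphism $\cW_V\to\cB_V|_T$ is given at $x_i$ by a non-zero element $c_i\in\Z[G]$ which is independent of $V$ and satisfies
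\begin{equation}\label{eq-intertwine}
c_i\,w_i(\gamma)=\rho(\gamma)\,c_i\qquad(\gamma\in\pi_1(T_i)).
\end{equation}
Moreover, $\rho(\mu_{0,i})-1=c_iv_i$ for some $v_i\in\Z[G]$.
\end{lem}
\begin{proof}
Take $V=\Z[G]$. The meridian $\mu_{0,i}$ acts trivially on the cohomology sheaves of $\cA_V|_{T_i}$, because they extend to local systems on $N_i$. It acts non-trivially on $\mathcal H^{d_i}(\cW_V|_{T_i})$, because $w_i(\mu_{0,i})=\pm\mu_i^{\pm1}\neq1$. Thus this sheaf is not a quotient of $\mathcal H^{d_i-1}(\cA_V|_{T_i})$. By \eqref{tri-local}, its map to $\mathcal H^{d_i}(\cB_V|_{T_i})$ is non-zero. In particular $d_i=0$.

For general $V$, this map is a natural morphism of local systems on $T_i$. So it is given by a non-zero element $c_i$ satisfying \eqref{eq-intertwine}. For $V=\Z[G]$, its cokernel $\Z[G]/c_i\Z[G]$ is the stalk of $\mathcal H^0(\cA_V)$, on which $\mu_{0,i}$ acts trivially. Applying this to the class of $1$ gives the last assertion.
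\end{proof}

In particular, for every $V$, the complex $\cA_V|_{N_i}$ has cohomology only in degrees $-1$ and $0$. The stalks are the kernel and the cokernel of $c_i\colon V\to V$, respectively.

\begin{lem}\label{lem-unit}
Each $c_i$ is a unit of $\Z[G]$.
\end{lem}
\begin{proof}
Let $\deg\colon G\to\Z$ send every meridian $\mu_k$ to $1$. This makes $\Z[G]$ a graded ring. Define the width of a non-zero element to be the difference between the highest and the lowest degree occurring in it. Since there are no zero divisors, the width is additive, and the top homogeneous part of a product is the product of the top parts.

Comparing top degrees in \eqref{eq-intertwine} gives $\deg f(\mu_{0,i})=\pm1$. Hence $c_iv_i=\rho(\mu_{0,i})-1$ has width $1$, and its top part is a unit. It follows that one of $c_i$ and $v_i$ is homogeneous, and that the top parts of both are units. So $c_i$ or $v_i$ is a unit.

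Suppose that $v_i$ is a unit. Let $V=\Map(\Z,\F_2)$, on which $\gamma\in G$ acts by $S^{\deg\gamma}$, where $S$ is the shift operator. Then $c_i$ acts by $(S^{\pm1}-1)S^k$ for some $k\in\Z$. This operator is surjective, and its kernel consists of the constant functions. Therefore $\cA_V|_{N_i}\cong\F_2[1]$.

By Proposition \ref{prop-slice}(c), $H^0(Q;\cS_V)\cong V^G$ contains a non-zero element $\theta$. For any local system on $N$, the compactly supported cohomology of $\Int N$ vanishes in degrees $\leq1$, by Poincar\'e duality. As $\cA_V$ lies in degrees $\geq-1$, we get $H^0_c(\Int N;\cA_V)=0$. By \eqref{tri-global}, $\theta|_X$ is a non-zero section of the local system $\cB_V$. Since $X$ is connected, it vanishes nowhere.

Let $D\subset N_i$ be a meridian disk with $x_i\in\partial D$. The image of $\theta$ in $H^0(\partial D;\cA_V)$ is zero, because it is restricted from $H^0(D;\cA_V)=H^1(D;\F_2)=0$. By \eqref{tri-local}, $\theta|_{\partial D}$ comes from $H^0(\partial D;\cW_V)$. This group consists of the elements of $V$ fixed by $S^{\pm1}$, that is, of the constant functions. These are killed by $c_i$, so $\theta|_{\partial D}=0$. This contradiction shows that $c_i$ is a unit.
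\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm-main}
The homomorphism $f\colon G_0\to G$ has the following properties.
\begin{enumerate}
\item[(1)] It takes each pair $(\mu_{0,i},\lambda_{0,i})$ to a conjugate of $(\mu_i,\lambda_i)$.
\item[(2)] It is surjective, and its kernel is perfect.
\item[(3)] If $K$ is non-split, then $f$ is induced by a map $\Phi\colon X\to E$ which restricts to an orientation-preserving homeomorphism $T_i\to\partial_iE$ for each $i$. This map induces an isomorphism $H_*(X;\Phi^*V)\to H_*(E;V)$ for every local system $V$ on $E$.
\end{enumerate}
\end{thm}
\begin{proof}
(1). By Lemma \ref{lem-unit}, $c_i=\pm\gamma_i$ with $\gamma_i\in G$. So \eqref{eq-intertwine} gives $f=\gamma_i\varpi_*\gamma_i^{-1}$ on $\pi_1(T_i)$. It remains to determine the sign and the integer $b_i$ in Lemma \ref{lem-retract}.

Orient $M_L$ so as to extend the orientation of $E\subset Q$. We have $d_i=0=d_g$, where $g$ is the sheet in (A2). By property (3) of Theorem \ref{thm-double}, the projection to $Q$ preserves orientations on the sheet $g_i$. Near $T_i$, it identifies $M_L\cap\{t\leq t_1\}$ with $X$. Hence the oriented boundary of $C_i\cap\{t\leq t_1\}$ is $T_i-\partial_iE$, where the two tori are oriented as boundaries of $X$ and $E$. So $\varpi\colon T_i\to\partial_iE$ has degree $1$ and preserves intersection numbers. This forces $\varpi_*(\mu_{0,i})=\mu_i$.

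It follows that $f$ is an isomorphism on $H_1$. Also, the homomorphisms $\operatorname{lk}(f(\cdot),K_i)$ and $\operatorname{lk}(\cdot,K_{0,i})$ agree on all meridians, so they are equal. Evaluating them on $\lambda_{0,i}$ gives $b_i=0$.

(2). By Lemma \ref{lem-unit}, $\cA_V=0$ for every $V$. So \eqref{tri-global} and Proposition \ref{prop-slice}(c) give
\begin{equation}\label{eq-key}
H^*(X;\rho^*V)\cong H^*(Q;\cS_V)\cong H^*(E;V\otimes\eta).
\end{equation}
For an abelian group $P$, take $V=\Map(G,P)$, with $G$ acting by right translation of the argument. For any character $\chi\colon G\to\{\pm1\}$, multiplication by $\chi$ gives an isomorphism $V\otimes\chi\cong V$. The local system $\eta|_E$ is given by such a character. Moreover $\chi_0=\chi\circ f$ for some $\chi$, because $f$ is an isomorphism on $H_1$. Thus the signs can be dropped from \eqref{eq-key}, which becomes
\begin{equation}\label{eq-covers}
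H^*(\hat X;P)\cong H^*(\tilde E;P).
\end{equation}
Here $\tilde E$ is the universal cover of $E$, and $\hat X\to X$ is the principal $G$-covering defined by $f$.

Taking $P=\F_2$ in degree $0$ shows that $\hat X$ is connected. So $f$ is surjective and $\pi_1(\hat X)=\ker f$. Now take $P=\Q/\Z$. For any space $Y$, the group $H^k(Y;\Q/\Z)=\operatorname{Hom}(H_k(Y),\Q/\Z)$ vanishes exactly when $H_k(Y)$ does. Hence $H_1(\hat X)=0$, that is, $\ker f$ is perfect.

(3). If $K$ is non-split, then $E$ is aspherical by the sphere theorem. So $f$ is induced by a map $\Phi$. By (1), $\Phi|_{T_i}$ is homotopic to a homeomorphism onto $\partial_iE$ which takes meridian to meridian and longitude to longitude. By homotopy extension we may assume that it equals this homeomorphism. Since $\tilde E$ is contractible, \eqref{eq-covers} shows that $\hat X$ has the homology of a point. Thus $\Phi$ induces a quasi-isomorphism $C_*(\hat X)\to C_*(\tilde E)$ of bounded below complexes of free $\Z[G]$-modules. It is a chain homotopy equivalence, so it remains a quasi-isomorphism after tensoring with any $V$.
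\end{proof}

\subsection{Constraints on knot types}

We continue to assume $(*)$.

\begin{cor}\label{cor-alex}
If $n=1$, then $K_0$ and $K$ have isomorphic Alexander modules.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm-main}(3) to the local system $\Z[H_1(E)]$.
\end{proof}

\begin{thm}\label{thm-rigid}
If $K_0$ is non-split and $G_0$ has no non-trivial perfect normal subgroup, then $K$ is isotopic to $K_0$.
\end{thm}
\begin{proof}
By Theorem \ref{thm-main}(2), $f$ is an isomorphism. If $K_0$ is the unknot, then $G\cong\Z$, and $K$ is the unknot.

Otherwise $X$ is irreducible and has incompressible boundary. So $G\cong G_0$ is not a non-trivial free product \cite[Theorem 7.1]{Hem}, and it is not cyclic. Hence $K$ is non-split, and $E$ is also irreducible with incompressible boundary. The map $\Phi$ of Theorem \ref{thm-main}(3) is an isomorphism on $\pi_1$ and a homeomorphism between the boundaries. By Waldhausen's theorem \cite[Theorem 6.1]{W}, it is homotopic rel boundary to a homeomorphism. This homeomorphism preserves orientations and meridians. It therefore extends to an orientation-preserving homeomorphism of $S^3$ taking $K_0$ to $K$, and the links are isotopic.
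\end{proof}

The hypothesis holds for a large class of knots, by the next proposition. Related results on the residual nilpotence of commutator subgroups, under further assumptions, are proved in \cite{MM,J}.

\begin{prop}\label{prop-perfect}
Let $K_0$ be a knot with a Seifert surface $\Sigma$ such that $\pi_1(S^3\setminus\Sigma)$ is free and the span of $\Delta_{K_0}$ is twice the genus of $\Sigma$. Then $G_0$ has no non-trivial perfect subgroup.
\end{prop}
\begin{proof}
We may assume that $\Sigma$ is not a disk. The hypothesis on $\Delta_{K_0}$ implies that $\Sigma$ has minimal genus and that its Seifert matrix has non-zero determinant. Let $Y$ be the exterior of $K_0$ cut open along $\Sigma$, and put $H=\pi_1(Y)$. Since $\Sigma$ is incompressible, $G_0$ is an HNN extension of the free group $H$. Since the Seifert matrix is invertible over $\Q$, both push-offs $\Sigma\to Y$ are rational homology isomorphisms.

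The infinite cyclic cover $X_\infty$ of the exterior is a chain of copies of $Y$ glued along copies of $\Sigma$. By the Mayer--Vietoris sequence, $Y\to X_\infty$ is a rational homology isomorphism. Put $\Gamma=\pi_1(X_\infty)=[G_0,G_0]$. Then $H_1(H;\Q)\to H_1(\Gamma;\Q)$ is an isomorphism. Also $H_2(\Gamma;\Q)=0$, since it is a quotient of $H_2(X_\infty;\Q)=0$.

Let $H_k$ and $\Gamma_k$ denote the terms of the rational lower central series. By Stallings' theorem \cite[Theorem 7.3]{St}, the two properties above imply that $H/H_k\to\Gamma/\Gamma_k$ is injective for every $k$. Free groups are residually torsion-free nilpotent, so $\bigcap_kH_k=1$. Hence $R=\bigcap_k\Gamma_k$ meets $H$ trivially. The group $R$ is characteristic in $\Gamma$, so it is normal in $G_0$ and meets every conjugate of $H$ trivially. It therefore acts freely on the Bass--Serre tree of the HNN extension, and so it is free.

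A perfect subgroup of $G_0$ lies in $\Gamma$, and by induction in every $\Gamma_k$. It is thus both free and perfect, so it is trivial.
\end{proof}

\begin{cor}\label{cor-classes}
Let $K_0$ be a connected sum of one or more knots, each of which is fibered or homogeneous. Then $K$ is isotopic to $K_0$. In particular, this holds for alternating knots and for positive knots.
\end{cor}
\begin{proof}
A fiber surface satisfies the hypotheses of Proposition \ref{prop-perfect}. Seifert's algorithm, applied to any knot diagram, gives a surface whose exterior is a handlebody. For a homogeneous diagram, twice the genus of this surface is the span of the Alexander polynomial, and alternating and positive diagrams are homogeneous \cite{Cr}. Both hypotheses are preserved under boundary connected sum of Seifert surfaces. Now apply Theorem \ref{thm-rigid}.
\end{proof}

\begin{cor}\label{cor-axis}
Let $K_0$ be any knot, and let $A\subset\R^3$ be an unknot about which $K_0$ is a closed braid. If $L\cap L_A=\emptyset$, then $K\cup A$ is isotopic to $K_0\cup A$.
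\end{cor}
\begin{proof}
The Lagrangian submanifold $L\sqcup L_A$ satisfies $(*)$ for the link $K_0\cup A$, and it meets $\R^3$ along $K\cup A$. The link $K_0\cup A$ is non-split, since its linking number is non-zero. Its exterior fibers over the circle with fiber a punctured disk, so its group is an extension of $\Z$ by a free group. A perfect subgroup lies in this free group and is therefore trivial. Theorem \ref{thm-rigid} applies.
\end{proof}

For example, the hypothesis of Corollary \ref{cor-axis} holds for $L=\varphi(L_{K_0})$ if $\varphi$ is supported in $T^*(\R^3\setminus A)$.

\appendix

\section{Appendix: Proof of Proposition \ref{prop-quant}}\label{sec-app}

In this appendix we close up $\Lambda_M$ to a compact Legendrian submanifold whose Reeb chords are all long, and then apply Theorem \ref{thm-double}. The closing-up is the relative doubling of \cite{NS}.

Let $t_-$ be the minimum of $t$ on $M$, and put $u=t_1+1-t_-$ and $v=2u$. Choose $r'>0$ so small that
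\[2r'<\beta(s_0),\qquad h(2r')+a_i>t_*+2v\quad\text{for all }i .\]
Choose a continuous function $\kappa\colon[r',\infty)\to[0,1]$, smooth on $(r',\infty)$, such that $\kappa(r)=(r-r')^{3/2}$ near $r'$, $\kappa'>0$ on $(r',2r')$, and $\kappa=1$ on $[2r',\infty)$.

Define $\hat\Lambda$ as follows. Take the lift of the core of $M$ and its translate by $\tau_v$. For each $i$, add the $1$-jet graphs of the two functions
\begin{equation}\label{eq-ends}
h(r_J)+a_i+\frac v2\bigl(1\pm\kappa(r_J)\bigr)
\end{equation}
over the region $r'\leq r_J\leq\beta(s_0)$ near $K_{0,i}$. Where $r_J\geq2r'$, these are the end of $\Lambda_M$ and its translate by $\tau_v$. Along $r_J=r'$, they join smoothly, and their fronts form a cusp edge. So $\hat\Lambda$ is a compact immersed Legendrian submanifold. It is parametrized by the double of the compact manifold obtained from $M$ by truncating the ends at $r_J=r'$. In particular it is connected and orientable. A Maslov potential on the lower copy, together with the same potential shifted by one on the upper copy, is a Maslov potential on $\hat\Lambda$. Hence its Maslov class vanishes.

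We claim that two distinct points of the double with the same image in $T^*Q$ have heights differing by at least $v$. Let $Y$ be the part of the graphs \eqref{eq-ends} where $r_J<2r'$.
\begin{itemize}
\item If neither point is in $Y$, then both lie in $\Lambda_M\cup\tau_v\Lambda_M$. Since $M$ is embedded, their heights differ by exactly $v$.
\item The points cannot both be in $Y$, because the radial derivatives of the two functions \eqref{eq-ends} differ by $v\kappa'>0$ for $r'<r_J<2r'$.
\item If exactly one point is in $Y$, then the other lies in one of the two copies of the core. The first has height more than $t_*+2v$, and the second has height at most $t_*+v$.
\end{itemize}
This proves the claim. So $\hat\Lambda$ is embedded and has no Reeb chord of length $\leq u$.

Pull back local systems from $M$ to $\hat\Lambda$ by the map which folds the double onto one half, and apply Theorem \ref{thm-double}. The upper copy and the set $Y$ lie in $\{t>t_1+1\}$, and $\tau_u\hat\Lambda$ lies in $\{t\geq t_1+1\}$. Therefore
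\[(\hat\Lambda\cup\tau_u\hat\Lambda)\cap\{t\in I\}=\Lambda_M\cap\{t\in I\},\]
and the restrictions of the resulting sheaves to $Q\times I$ have the required properties. \qed

\begin{thebibliography}{99}
\bibitem{AENV} M.~Aganagic, T.~Ekholm, L.~Ng and C.~Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. 18 (2014).
\bibitem{AO} T.~Asano and Y.~Okamoto, \emph{Topological constraints on clean Lagrangian intersections via microlocal sheaf theory}, arXiv:2603.17960.
\bibitem{AL} J.~Asplund and Y.~Li, \emph{Persistence of unknottedness of clean Lagrangian intersections}, arXiv:2501.09110.
\bibitem{BRW} S.~Boyer, D.~Rolfsen and B.~Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005).
\bibitem{Cr} P.~Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) 39 (1989).
\bibitem{ENS} T.~Ekholm, L.~Ng and V.~Shende, \emph{A complete knot invariant from contact homology}, Invent. Math. 211 (2018).
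\bibitem{GP} S.~Ganatra and D.~Pomerleano, \emph{A log PSS morphism with applications to Lagrangian embeddings}, J. Topol. 14 (2021).
\bibitem{Gui} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).
\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).
\bibitem{Hem} J.~Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.
\bibitem{Ike} Y.~Ike, \emph{Compact exact Lagrangian intersections in cotangent bundles via sheaf quantization}, Publ. RIMS 55 (2019).
\bibitem{JT} X.~Jin and D.~Treumann, \emph{Brane structures in microlocal sheaf theory}, arXiv:1704.04291.
\bibitem{J} J.~Johnson, \emph{Residual torsion-free nilpotence, bi-orderability and two-bridge links}, arXiv:1912.08947.
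\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.
\bibitem{KL} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.
\bibitem{Li} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory II}, arXiv:2308.05089.
\bibitem{MM} E.~Mayland and K.~Murasugi, \emph{On a structural property of the groups of alternating links}, Canad. J. Math. 28 (1976).
\bibitem{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.
\bibitem{O1} Y.~Okamoto, \emph{On knot types of clean Lagrangian intersections in $T^*\mathbb{R}^3$}, arXiv:2305.09912.
\bibitem{O2} Y.~Okamoto, \emph{Topological constraints on clean Lagrangian intersections from $\mathbb{Q}$-valued augmentations}, arXiv:2505.00330.
\bibitem{Pas} D.~Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.
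\bibitem{P} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.
\bibitem{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. RIMS 54 (2018).
\bibitem{Sh} V.~Shende, \emph{The conormal torus is a complete knot invariant}, Forum Math. Pi 7 (2019).
\bibitem{SW} I.~Smith and M.~Wemyss, \emph{Double bubble plumbings and two-curve flops}, Selecta Math. 29 (2023).
\bibitem{St} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).
\bibitem{W} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).
\end{thebibliography}

\end{document}
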